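\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cbx}{\check{\bx}}
\newcommand{\hbx}{\hat{\bx}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
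\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Size-Independent Bounds for Reduced Density Matrices]
{Size-Independent Bounds for Reduced Density Matrices of Coulombic Wavefunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $K$-particle reduced density matrices $\Ga^{(K)}$ of ground states of molecules with arbitrarily many electrons and nuclei. The known regularity estimates and eigenvalue bounds have constants which depend on the system in an uncontrolled way. We prove estimates whose constants depend only on $K$, on the number of spin states, and on the largest nuclear charge in a unit ball. The kernel of $\Ga^{(K)}$ is bounded and H\"older continuous, uniformly in the size, shape and total charge of the system. For a neutral or positively charged molecule of radius $R$ we obtain $\lambda_n(\Ga^{(K)})\le Ct^{-8/3}(\log(2+t))^{8(K-1)/3}$ with $t=n/R^{3K}$, and we show that $M$ orbitals reproduce the ground state energy to within $CR^3/M$ per electron.
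\end{abstract}

\maketitle

\section{Introduction}

Let $N$ electrons, each with $q$ spin states, move in the field of a fixed charge distribution $\nu$. This is a finite real Borel measure on $\R^3$, about which we assume only that
\begin{equation}\label{eq:Z}
|\nu|(B(y,1))\le Z\quad\text{for all } y\in\R^3 .
\end{equation}
The main example is a molecule or a piece of a solid, $\nu=\sum_\alpha Z_\alpha\delta_{R_\alpha}$, with any number of nuclei. A piece of jellium is another. The Hamiltonian is
\begin{equation*}
H_N=\sum_{j=1}^N\big(-\Delta_j-V_\nu(x_j)\big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},\qquad V_\nu=\nu*|\cdot|^{-1},
\end{equation*}
acting in $\cH_N=\bigwedge^NL^2(\R^3;\C^q)$, and $E_N$ is the bottom of its spectrum. Throughout, $\psi\in\cH_N$ is a normalized solution of
\begin{equation}\label{eq:se}
H_N\psi=E\psi,\qquad E\le E_N+\cE ,
\end{equation}
so that $\cE=0$ for a ground state.

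For $1\le K\le N$ write $\cbx=(x_1,\dots,x_K)$ and $\hbx=(x_{K+1},\dots,x_N)$. The \emph{$K$-particle reduced density matrix} $\Ga^{(K)}$ is the positive trace class operator with kernel
\begin{equation*}
\gamma^{(K)}(\cbx,\cbx')=\frac{N!}{(N-K)!}\int\psi(\cbx,\hbx)\,\psi(\cbx',\hbx)^*\,d\hbx .
\end{equation*}
The spins of the last $N-K$ electrons are summed, so the kernel is a matrix in the remaining spins. Its trace at $\cbx=\cbx'$ is the $K$-point density $\rho^{(K)}(\cbx)$, and $\rho=\rho^{(1)}$. The eigenvalues $\lambda_n(\Ga^{(K)})$, listed in non-increasing order with multiplicity, measure how well the state can be described by finitely many functions of $K$ variables.

G.~Friesecke \cite{Fr1} showed that $\Ga^{(1)}$ has infinite rank. The following bounds are due to A.V.~Sobolev for $K=1$ and to P.~Hearnshaw for larger $K$.

\begin{thm}[{\cite[Theorem 1.1]{So1}, \cite[Theorem 1.2]{He}}]\label{thm:old}
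Let $\psi$ be an exponentially decaying eigenfunction of an atom. There is $C_\psi$ such that $\lambda_n(\Ga^{(1)})\le C_\psi n^{-8/3}$ and, for $2\le K\le N-2$,
\[
\lambda_n(\Ga^{(K)})\le C_\psi n^{-1-7/(3L)},\qquad L=\min\{K,N-K\}.
\]
\end{thm}

For $K=1$ the asymptotics are known \cite{So2,FSo}, and the constant has been estimated by a lattice quasi-norm of $\rho$ \cite{So3}. All of these results concern one fixed system. They rest on elliptic estimates in $\R^{3N}$, as in \cite{Ka,FS}, which involve the total potential and give no useful control as $N$ grows. The stated purpose of such bounds is to estimate the error of finite-dimensional approximations, see \cite{FSo} and \cite[Remark 1.3(4)]{He}. For this one needs to know whether the cost of a given accuracy is proportional to the size of the system. Stability of matter and the theory of the thermodynamic limit \cite{LS,HLS} do have the right dependence on size. However, they control averages of the energy, and say nothing about higher regularity or about a particular place in the sample.

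We prove estimates which hold uniformly in the system. \emph{The constants $C,c>0$ depend only on $K,q,Z,\cE$, and on auxiliary exponents, radii and cut-off functions. They never depend on $N$, $\nu$ or $\psi$.} To measure size we put
\begin{equation*}
m_y=\int_{y+[0,1)^3}\rho\,dx,\qquad \cV_\theta=\sum_{y\in\Z^3}m_y^\theta\quad(0<\theta<1).
\end{equation*}
Thus $\cV_\theta$ is an effective volume. It will be estimated under the condition
\begin{equation}\label{eq:mol}
\nu\ge0,\qquad \operatorname{supp}\nu\subset B(0,R),\ R\ge1,\qquad N\le\nu(\R^3),\qquad E=E_N,
\end{equation}
which describes the ground state of a neutral or positively charged molecule. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $1\le K\le N$ and suppose that $\cV=\cV_{3/(8K)}$ is finite. Then, for all $n\ge1$,
\begin{equation}\label{eq:main}
\lambda_n(\Ga^{(K)})\le C\,t^{-8/3}\big(\log(2+t)\big)^{8(K-1)/3},\qquad t=\frac n{\cV^K}.
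\end{equation}
Under \eqref{eq:mol} this holds with $\cV=R^3$.
\end{thm}

The underlying local estimates need no assumption beyond \eqref{eq:Z} and \eqref{eq:se}.

\begin{thm}\label{thm:local}
For $1\le K\le N$ we have $\rho^{(K)}\le C$ on $\R^{3K}$, and $\norm{\gamma^{(K)}}_{C^{0,\alpha}(\R^{6K})}\le C$ for each $0<\alpha<1$. Moreover, for $\La\ge1$,
\begin{equation}\label{eq:tail}
\tr\big(\one_{(\La^2,\infty)}(-\Delta)\,\Ga^{(1)}\big)\le CN\La^{-5}.
\end{equation}
\end{thm}

Finally, let $E_N^{(M)}$ be the infimum of $\jb{\phi,H_N\phi}$ over normalized $\phi\in\bigwedge^N\mathcal X$ and over subspaces $\mathcal X\subset H^1(\R^3;\C^q)$ of dimension at most $M$. This is the multiconfiguration energy of \cite{Fr2,Le1}, that is, the full configuration interaction energy with the best $M$ orbitals.

\begin{thm}\label{thm:ci}
Let $\psi$ be a ground state and $M\ge2N$. Then $E_N^{(M)}-E_N\le C\cV_{1/2}^2/M$. Under \eqref{eq:mol},
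\begin{equation*}
0\le\frac{E_N^{(M)}-E_N}{N}\le C\,\frac{R^3}{M}.
\end{equation*}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For a bulk sample $R^3$ is comparable to $N$. The eigenvalues are then bounded by a fixed function of $n/N^K$, and a fixed number of orbitals per electron gives a fixed accuracy per electron. For samples of other shapes, the proof gives \eqref{eq:main} for the compression of $\Ga^{(K)}$ to $\Omega^K$, with $\cV=|\Omega|$, whenever $\Omega$ is a finite union of unit lattice cubes.
\item An eigenfunction without symmetry can be regarded as an antisymmetric one with $q=N$. Also, the non-zero eigenvalues of $\Ga^{(K)}$ and $\Ga^{(N-K)}$ are proportional. So in the setting of Theorem \ref{thm:old} we get $O(n^{-8/3}(\log n)^{8(L-1)/3})$. It is argued in \cite[Remark 1.3(3)]{He} that the exponent cannot exceed $8/3$.
\item For $K=1$ the exponent is optimal by \cite{So2}. So is the dependence on size: since $\Ga^{(1)}\le1$ has trace $N$, any bound \eqref{eq:main} forces $\cV\ge cN$. For $K\ge2$ the logarithm is the one found in the $K$-th tensor power of an operator with eigenvalues $n^{-8/3}$. The rate $1/M$ in Theorem \ref{thm:ci} is the one suggested by the eigenvalues of the kinetic energy density operator \cite{FSo}. We do not prove lower bounds in these last two cases.
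\item By Theorem \ref{thm:local}, along any sequence of systems with common $q,Z,\cE$, a subsequence of the kernels $\gamma^{(K)}$ converges locally uniformly for every $K$. This applies to ground states of growing pieces of a crystal or of jellium. The bound \eqref{eq:tail} corresponds to the $|k|^{-8}$ tail of the momentum distribution predicted in \cite{Ki}.
\end{enumerate}
\end{rem}

The obstacle is the potential felt by one electron, a sum of arbitrarily many long-range terms of both signs. We show that its variation near a point, and the number of electrons there, are bounded by the energy of the other electrons above a suitable reference level (Proposition \ref{prop:screen}). This comes from a trial state in which an electron is inserted into an empty ball. The inequality replaces the bound $H_{N-1}\ge E_{N-1}$ used in \cite{HO}. With it the Schr\"odinger equation becomes a local equation in $3K$ variables, which we iterate in momentum space.

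Several ingredients have antecedents. Trial functions built on the distance to the nearest particle go back to \cite{Dy}. Averaging the position of a charge by Newton's theorem is the basis of the local bounds for classical Coulomb gases in \cite{Th}; see \cite{LRY} for a related use of potential theory. Weighted Fourier estimates for fixed $N$ appear in \cite{Ys,MY}. Uniform bounds for the excess charge of molecules, and for the radius and ionization energy of atoms, were announced in \cite{OA}. None of these results is used below.

\medskip
\noindent\textbf{Notation.} We write $\jb{x}=(1+|x|^2)^{1/2}$. The function $\psi$ is regarded as a function of $\cbx$ with values in $\cK=\C^{q^K}\otimes\cH_{N-K}$, and the Fourier transform is taken in $\cbx$. For $\chi\in C_c^\infty(\R^{3K})$ we set $\chi_\by=\chi(\,\cdot-\by)$. The number of electrons in a set $B$ is $\sn(B)$, and $\mathbb E$ is the expectation with respect to $|\psi|^2$. For $y\in\Z^3$ let
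\[
\bar m_y=\sum_{y'\in\Z^3}e^{-|y-y'|}m_{y'} .
\]
These numbers are comparable at neighbouring sites, and $\sum_y\bar m_y^\theta\le C\sum_ym_y^\theta$ for $0<\theta\le1$. We often use the localization formula
\begin{equation}\label{eq:ims}
\operatorname{Re}\jb{\theta^2\phi,A\phi}=\jb{\theta\phi,A\theta\phi}-\norm{|\nabla\theta|\phi}^2,
\end{equation}
valid for a Schr\"odinger operator $A$ and a real bounded Lipschitz function $\theta$.

Consider the complete graph on $\{0,1,\dots,K\}$. For an edge $e=(i,j)$, $i<j$, and $\xi\in\R^3$, let $\iota_e\xi\in\R^{3K}$ have $j$-th component $\xi$, $i$-th component $-\xi$ if $i\ge1$, and all other components zero. If $T$ is a spanning tree, each $\bk\in\R^{3K}$ has a unique representation $\bk=\sum_{f\in T}\iota_f\xi^T_f$. Up to sign, $\xi^T_f$ is the sum of the $k_j$ over the vertices which $f$ separates from $0$. Hence $\bk\mapsto(\xi^T_f)_{f\in T}$ is a linear bijection which preserves $\Z^{3K}$. We define
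\begin{equation*}
w(\bk)=\max_T\prod_{f\in T}\jb{\xi^T_f}^{-4}.
\end{equation*}
For $K=1$ this is $\jb{k}^{-4}$.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:local}}
Both follow from the next two propositions, which are proved in Sections \ref{sec:mom} and \ref{sec:decay}.

\begin{prop}\label{prop:key}
We have $\bar m_y\le C$ for all $y$. If $\chi\in C_c^\infty(\R^{3K})$, then for all $\by\in\Z^{3K}$ and $\bk\in\R^{3K}$,
\begin{equation*}
\frac{N!}{(N-K)!}\,\norm{\widehat{\chi_\by\psi}(\bk)}_\cK^2\le C\,w(\bk)^2\prod_{j=1}^K\bar m_{y_j}^{1/K}.
\end{equation*}
\end{prop}

\begin{prop}\label{prop:vol}
Under \eqref{eq:mol}, $\cV_\theta\le CN^\theta R^{3(1-\theta)}\le CR^3$ for each $0<\theta<1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a real $\chi\in C_c^\infty((-1,1)^{3K})$ with $\sum_{\by\in\Z^{3K}}\chi_\by^2=1$. The functions $2^{-3K/2}\chi_\by e^{i\bk\cdot\cbx}$, $\bk\in\pi\Z^{3K}$, multiplied by spin basis vectors, form a Parseval frame. The matrix of $\Ga^{(K)}$ in this frame has the same non-zero eigenvalues as $\Ga^{(K)}$. By Proposition \ref{prop:key} its diagonal entries are at most $C\mu_\by w(\bk)^2$, where $\mu_\by=\prod_j\bar m_{y_j}^{1/K}\le C$. Jensen's inequality for the concave function $\min\{1,\,\cdot/\lambda\}$ gives
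\[
\#\{n:\lambda_n\ge\lambda\}\le\sum_n\min\{1,\lambda_n/\lambda\}\le C\sum_\by\sum_\bk\min\{1,\mu_\by w(\bk)^2/\lambda\}.
\]
For each tree, at most $Cr^3\log^{K-1}(2+r)$ points $\bk\in\pi\Z^{3K}$ satisfy $\prod_f\jb{\xi^T_f}\le r$. Summing over dyadic $r$ we find
\[
\sum_\bk\min\{1,sw(\bk)^2\}\le Cs^{3/8}\log^{K-1}(2+s),\qquad s>0.
\]
Since $\sum_\by\mu_\by^{3/8}\le C\cV^K$, it follows that
\begin{equation}\label{eq:count}
\#\{n:\lambda_n\ge\lambda\}\le C\cV^K\lambda^{-3/8}\log^{K-1}(2+1/\lambda).
\end{equation}
If $\lambda_n\le(2+t)^{-3}$ then \eqref{eq:main} is clear. Otherwise $\log(2+1/\lambda_n)\le C\log(2+t)$, and \eqref{eq:main} follows from \eqref{eq:count} with $\lambda=\lambda_n$. Under \eqref{eq:mol}, Proposition \ref{prop:vol} allows us to replace $\cV$ by $R^3$ in \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The function $\jb{\bk}^\alpha w(\bk)$ is integrable, because $\jb{\bk}\le C\prod_f\jb{\xi^T_f}$ for each tree. By Proposition \ref{prop:key} and Fourier inversion, $(N!/(N-K)!)^{1/2}\psi$ has $C^{0,\alpha}(\R^{3K};\cK)$ norm at most $C$. The entries of $\gamma^{(K)}$ are inner products of the spin components of this function, which proves the first two statements.

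Now let $K=1$ and $\sum_y\chi_y=1$. Let $\Delta^{(3)}_h$ be the third finite difference in $x_1$, with $|h|\le1$. The supports of the functions $\Delta^{(3)}_h(\chi_y\psi)$ have bounded overlap, so
\[
N\norm{\Delta_h^{(3)}\psi}^2\le C\sum_y\bar m_y\int\min\{1,|h||k|\}^6\jb{k}^{-8}\,dk\le CN|h|^5 .
\]
For $|k|\ge\La$ the mean of $|e^{ih\cdot k}-1|^6$ over $|h|\le1/\La$ is at least $c$. This gives \eqref{eq:tail}.
\end{proof}

\section{Screening}\label{sec:screen}

In this section $\hbx$ is a configuration of $n\ge0$ electrons, labelled by $l$, and inequalities between operators are understood as quadratic forms on $\cH_n$. The potential produced by $\hbx$ and $\nu$ is
\[
U(z)=\sum_l\frac1{|z-x_l|}-V_\nu(z).
\]
Fix a radial $\sigma\in C_c^\infty(B(0,2))$ with $\sigma\ge0$ and $\int\sigma=1$, which is positive on $\overline{B(0,1)}$. Put $v=\sigma*|\cdot|^{-1}$, so that $|\partial^mv(x)|\le C_m\jb{x}^{-1-|m|}$. We define the following symmetric functions of $\hbx$:
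\begin{gather*}
\Phi(y)=(\sigma*U)(y),\qquad \cN_y=1+\sum_l\jb{x_l-y}^{-4},\\
Y_y=\cN_y+\sum_{1\le|m|\le2}|\partial^m\Phi(y)| .
\end{gather*}
For a given system they are bounded and Lipschitz. By \eqref{eq:Z} we have $\int\jb{z-y}^{-4}d|\nu|(z)\le C$, and hence $|\partial^m\Phi(y)|\le C_m\cN_y$ for $|m|\ge3$. Taylor's formula then shows that
\begin{equation}\label{eq:Yloc}
|\partial^m\Phi(z)|\le C_{m,r}Y_y\quad(|m|\ge1),\qquad Y_z\le C_rY_y,\qquad\text{for }|z-y|\le r .
\end{equation}
Differentiating in the $x_l$ we also get
\begin{equation}\label{eq:Ygrad}
|\nabla_{\hbx}\partial^m\Phi(y)|^2\le C\cN_y\quad(1\le|m|\le2),\qquad|\nabla_{\hbx}Y_y|^2\le C\cN_y .
\end{equation}

We begin with the cost of inserting one electron.

\begin{lem}\label{lem:insert}
There is an absolute constant $C_0$ such that, for all $\ell>0$ and all $z$ with $V_{|\nu|}(z)<\infty$,
\begin{equation*}
E_{n+1}\le H_n+U(z)+\frac{C_0}{\ell^2}+C_0\sum_{l:\,|x_l-z|<\ell}\frac1{|x_l-z|^2}+\int_{B(z,\ell)}\frac{d|\nu|(z')}{|z-z'|}.
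\end{equation*}
\end{lem}

\begin{proof}
By density and Hardy's inequality, it suffices to test on smooth, compactly supported $\phi\in\cH_n$ which vanish near the sets $\{x_l=z\}$. Fix a real radial $g_0\in C_c^\infty(B(0,1/2))$ with $\norm{g_0}_2=1$. Let $d=d(\hbx)=\min\{\ell,\min_l|x_l-z|\}$ and put
\[
g(x_0,\hbx)=d^{-3/2}g_0\big((x_0-z)/d\big),\qquad\Theta(x_0,\hbx)=g(x_0,\hbx)\phi(\hbx),
\]
with a fixed spin for the new electron. Then $\norm{\Theta}=\norm{\phi}$. On the support of $\Theta$ the electron $x_0$ is strictly the closest to $z$. So the $n+1$ terms in the antisymmetrization of $\Theta$ have disjoint supports, and $E_{n+1}\norm{\phi}^2\le\jb{\Theta,H_{n+1}\Theta}$.

Since $\int g\nabla_{\hbx}g\,dx_0=0$ and $|\nabla d|\le1$,
\[
\norm{\nabla\Theta}^2\le\norm{\nabla\phi}^2+C_0\norm{\phi/d}^2 .
\]
The function $d^{-2}$ is at most $\ell^{-2}$ plus the sum over $l$ in the statement. By Newton's theorem, the potential of the charge $g^2$ equals $|z-z'|^{-1}$ at points with $|z'-z|\ge d/2$, and lies between $0$ and $|z-z'|^{-1}$ elsewhere. Hence its interaction with the other electrons is exactly $\sum_l|z-x_l|^{-1}$. Its interaction with $\nu$ differs from $-V_\nu(z)$ by at most the last term.
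\end{proof}

\begin{prop}\label{prop:screen}
For all $y\in\R^3$,
\begin{equation*}
H_n+\Phi(y)\ge E_{n+1}+cY_y-C .
\end{equation*}
\end{prop}

\begin{proof}
We have $\Delta\jb{x}^{-4}=12(|x|^2-1)\jb{x}^{-8}$. So we can fix $\varepsilon>0$, and then $\delta>0$, such that for $1\le|m|\le2$ the functions
\[
\omega_\pm=\sigma+\frac{\varepsilon}{4\pi}\Delta\jb{\cdot}^{-4}\mp\delta\,\partial^m\sigma
\]
satisfy $0\le\omega_\pm\le C\jb{\cdot}^{-6}$. They have integral one, and
\[
\omega_\pm*|\cdot|^{-1}=v-\varepsilon\jb{\cdot}^{-4}\mp\delta\,\partial^mv .
\]
With $X=\partial^m\Phi(y)$ it follows that
\[
(\omega_\pm*U)(y)\le\Phi(y)-\varepsilon\cN_y\mp\delta X+C .
\]
Integrate Lemma \ref{lem:insert} against $\omega_\pm(y-z)\,dz$, with $\ell\le1$. The last three terms contribute at most $C\ell^{-2}+C\ell\cN_y$. Fixing $\ell$ small enough, we obtain for both signs
\begin{equation}\label{eq:pm}
H_n+\Phi(y)-E_{n+1}\ge\frac\varepsilon2\cN_y\pm\delta X-C .
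\end{equation}

To pass to $|X|$, let $\vartheta$ be a Lipschitz function equal to $0$ on $[1,\infty)$ and to $\pi/2$ on $(-\infty,-1]$, and put $\theta=\vartheta(X/b)$ with $b>0$. Apply \eqref{eq:ims} with $\cos\theta$ and with $\sin\theta$, using the upper sign in \eqref{eq:pm} for the first and the lower sign for the second. We have $X\cos2\theta\ge|X|-2b$, and $|\nabla\theta|^2\le Cb^{-2}\cN_y$ by \eqref{eq:Ygrad}. For a large fixed $b$, the left-hand side of \eqref{eq:pm} is therefore at least $\frac\varepsilon4\cN_y+\delta|X|-C$. It remains to average over $m$.
\end{proof}

\begin{cor}\label{cor:A}
Let $n=N-K$ and $\by=(y_1,\dots,y_K)\in\R^{3K}$. Set
\[
A=H_{N-K}+\sum_{j=1}^K\Phi(y_j)-E,\qquad Y_\by=\sum_{j=1}^KY_{y_j}.
\]
Then $A\ge cY_\by-C$.
\end{cor}

\begin{proof}
For $0\le i\le K$, let $e_i$ be the bottom of the spectrum of $H_{N-i}+\sum_{j\le i}\Phi(y_j)$, so that $e_0=E_N$. Given $i\ge1$, consider the measure $\nu'=\nu-\sum_{j<i}\sigma(x-y_j)\,dx$, which obeys \eqref{eq:Z} with $Z+K$ in place of $Z$. Its $n$-electron Hamiltonian is $H_n+\sum_{j<i}\Phi(y_j)$, up to an additive constant independent of $n$. The corresponding function $\Phi$ and its derivatives differ from the original ones by at most $C$. Thus Proposition \ref{prop:screen} for $\nu'$ gives
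\[
H_{N-i}+\sum_{j\le i}\Phi(y_j)\ge e_{i-1}+cY_{y_i}-C .
\]
In particular $e_i\ge e_{i-1}-C$. Taking $i=K$ and using \eqref{eq:se}, we get $A\ge cY_{y_K}-C$. The same holds for each $y_j$ by symmetry, and we average over $j$.
\end{proof}

\section{Estimates in momentum space}\label{sec:mom}

Fix $\by\in\R^{3K}$, and write $Y=Y_\by$ and $B_r=B(\by,r)\subset\R^{3K}$. With $A$ as in Corollary \ref{cor:A}, and $U$ formed from the last $N-K$ electrons, we have on $L^2(\R^{3K};\cK)$
\begin{equation}\label{eq:split}
\begin{gathered}
H_N-E=-\Delta_{\cbx}+A+W,\\
W=\sum_{j\le K}\big(U(x_j)-\Phi(y_j)\big)+\sum_{i<j\le K}\frac1{|x_i-x_j|}.
\end{gathered}
\end{equation}
Let $u=|\cdot|^{-1}-v$. This function is non-negative, vanishes outside $B(0,2)$, and satisfies $|\hat u(\xi)|\le C\jb{\xi}^{-2}$. Moreover,
\begin{equation}\label{eq:U}
U(x)=\Phi(x)+\sum_{l>K}u(x-x_l)-(u*\nu)(x).
\end{equation}

\subsection{Moments}

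\begin{lem}\label{lem:moments}
There is $a\in(0,1)$, depending only on $K$ and $Z$, such that for all $p\ge0$ and $0<r<a$,
\[
\norm{Y^p\psi}_{L^2(B_r;\cK)}\le C\norm{\psi}_{L^2(B_a;\cK)} .
\]
\end{lem}

\begin{proof}
By \eqref{eq:Yloc} and \eqref{eq:U}, on $B_a$ we have
\[
W\ge-C_1aY-\sum_j(u*|\nu|)(x_j),
\]
with $C_1$ independent of $a\le1$. On $B_a$ each term of the sum is at most the Coulomb potential of a measure of mass $C$. By the bound $-\Delta-b|x-z|^{-1}\ge-b^2/4$, averaged over $z$, the sum is at most $-\Delta_{\cbx}+C$ on functions supported in $B_a$. Choose $a$ so that $C_1a\le c/2$, with $c$ from Corollary \ref{cor:A}. Then, for $\phi$ supported in $B_a$,
\[
\jb{\phi,(H_N-E)\phi}\ge\jb{\phi,(\tfrac c2Y-C)\phi}.
\]
Let $r<r'\le a$ and take $\phi=\chi Y^p\psi$, where $\chi\in C_c^\infty(B_{r'})$ equals one on $B_r$. By \eqref{eq:ims} the left-hand side is $\norm{|\nabla(\chi Y^p)|\psi}^2$, and $|\nabla Y^p|\le CY^p$ by \eqref{eq:Ygrad}. Hence
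\[
\norm{Y^{p+1/2}\psi}_{L^2(B_r;\cK)}\le C\norm{Y^p\psi}_{L^2(B_{r'};\cK)} .
\]
Finitely many applications prove the lemma.
\end{proof}

\subsection{Iteration of the equation}
We approach $w$ through a scale of weights. For $0\le t\le4K$ and a spanning tree $T$, let
\[
w^T_t(\bk)=\min\Big\{\prod_{f\in T}\jb{\xi^T_f}^{-s_f}:\ 0\le s_f\le4,\ \sum_{f\in T}s_f=t\Big\},
\]
and put $w_t=\max_Tw^T_t$. Then $w_{4K}=w$ and $w_2(\bk)\ge c\jb{\bk}^{-2}$. The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:tree}
For $2\le t\le4K-\frac12$ and every edge $e$,
\[
\jb{\bk}^{-1}w_t(\bk)+\jb{\bk}^{-2}\int_{\R^3}\jb{\xi}^{-2}w_t(\bk-\iota_e\xi)\,d\xi\le Cw_{t+1/2}(\bk).
\]
\end{lem}

\begin{prop}\label{prop:fourier}
Let $r>0$, $\chi\in C_c^\infty(B(0,r))$ and $p\ge0$. Then, for all $\by,\bk\in\R^{3K}$,
\[
\norm{Y_\by^p\,\widehat{\chi_\by\psi}(\bk)}_\cK\le Cw(\bk)\norm{\psi}_{L^2(B(\by,r+1);\cK)} .
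\]
\end{prop}

\begin{proof}
By a partition of unity and \eqref{eq:Yloc}, it suffices to treat $\chi\in C_c^\infty(B(0,a))$ and to prove the bound with $\mu=\norm{\psi}_{L^2(B_a;\cK)}$ on the right. Write $F_{\chi,p}(\bk)$ for the left-hand side.

\emph{Step 1: the resolvent.} Let $s\ge0$, and suppose $(A+\lambda+s)g=f$ in $\cK$. Pair this equation with $Y^{2p}g$, and use \eqref{eq:ims}, $A\ge-C$ and $|\nabla Y^p|\le CY^p$. If $\lambda$ is a sufficiently large constant, depending on $p$, we get
\begin{equation}\label{eq:res}
(1+s)\norm{Y^pg}_\cK\le\norm{Y^pf}_\cK .
\end{equation}

\emph{Step 2: the potential.} Let $\zeta\in C_c^\infty(\R^3)$ equal one on $B(0,2)$. On $B_a$ we have $W=\sum_eW_e$, where
\begin{align*}
W_{(0,j)}&=\zeta(x_j-y_j)\big(\Phi(x_j)-\Phi(y_j)\big)\\
&\quad+\sum_{l>K,\ |x_l-y_j|<3}u(x_j-x_l)-\int_{B(y_j,3)}u(x_j-z)\,d\nu(z),\\
W_{(i,j)}&=\zeta(x_j-x_i-y_j+y_i)\,(u+v)(x_j-x_i),\qquad 1\le i<j .
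\end{align*}
Each $W_e$ is a function of $\hbx$ and of one three-dimensional variable, $x_j$ or $x_j-x_i$. By \eqref{eq:Z} and \eqref{eq:Yloc}, its Fourier transform in that variable is bounded by $CY\jb{\xi}^{-2}$, pointwise in $\hbx$.

\emph{Step 3: a recursive inequality.} By \eqref{eq:split},
\[
(-\Delta_{\cbx}+A+\lambda)(\chi_\by\psi)=(\lambda-W)\chi_\by\psi-2\nabla\cdot(\psi\nabla\chi_\by)+\psi\Delta\chi_\by .
\]
Take the Fourier transform in $\cbx$ and apply \eqref{eq:res} with $s=|\bk|^2$. By Step 2,
\begin{equation}\label{eq:rec}
\begin{split}
F_{\chi,p}(\bk)\le{}&C\jb{\bk}^{-2}\sum_e\int\jb{\xi}^{-2}F_{\chi,p+1}(\bk-\iota_e\xi)\,d\xi\\
&+C\jb{\bk}^{-1}\sum_{|m|\le2}F_{\partial^m\chi,p}(\bk).
\end{split}
\end{equation}

\emph{Step 4: iteration.} Each statement below is made for all $\chi$ and $p$, with constants depending on them. Lemma \ref{lem:moments} and the Cauchy--Schwarz inequality give $F_{\chi,p}\le C\mu$. Using Plancherel's theorem in the variable of $W_e$, and the Cauchy--Schwarz inequality in the other components of $\cbx$, we also get
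\[
\int F_{\chi,p}(\bk-\iota_e\xi)^2\,d\xi\le C\mu^2 .
\]
So the integrals in \eqref{eq:rec} converge and are at most $C\mu$. Two applications of \eqref{eq:rec} now give $F_{\chi,p}\le C\mu\jb{\bk}^{-2}\le C\mu w_2$. By \eqref{eq:rec} and Lemma \ref{lem:tree}, the bound $F_{\chi,p}\le C\mu w_t$ implies $F_{\chi,p}\le C\mu w_{t+1/2}$. After $8K-4$ steps we reach $t=4K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
First take $K=1$. Let $y\in\Z^3$, $B=B(y,r)$ and $p\ge1$. By symmetry,
\[
\mathbb E\,\sn(B)^p=N\norm{\one_B(x_1)\,\sn(B)^{(p-1)/2}\psi}^2,
\]
and $\sn(B)\le CY_y$. Covering $B$ by small balls, and using Lemma \ref{lem:moments} and \eqref{eq:Yloc}, we obtain
\begin{equation}\label{eq:number}
\mathbb E\,\sn(B(y,r))^p\le C\int_{B(y,r+1)}\rho\,dx\le C\bar m_y .
\end{equation}
Let $m^*=\sup_ym_y$, which is finite. Then $m_y^2\le\mathbb E\,\sn(B(y,2))^2\le Cm^*$ for every $y$. Hence $m^*\le C$, and so $\bar m_y\le C$.

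For general $K$, H\"older's inequality and \eqref{eq:number} give
\[
\frac{N!}{(N-K)!}\norm{\psi}^2_{L^2(B(\by,r+1);\cK)}\le\mathbb E\prod_{j=1}^K\sn(B(y_j,r+1))\le C\prod_{j=1}^K\bar m_{y_j}^{1/K}.
\]
Now apply Proposition \ref{prop:fourier} with $p=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:vol}}\label{sec:decay}

We assume \eqref{eq:mol} and use the notation of Section \ref{sec:screen} with $n=N-1$. The next lemma says that moving an outer electron inwards lowers the energy.

\begin{lem}\label{lem:outer}
There is an absolute constant $C_2$ such that, for $|x|\ge r_0:=C_2R$,
\[
H_{N-1}+U(x)\ge E_N+\frac1{2|x|}.
\]
\end{lem}

\begin{proof}
Let $r=|x|\ge8R$ and $r/4\le t\le r/2$. The balayage of $\delta_x$ onto the sphere $|z|=t$ has surface density $(r^2-t^2)/(4\pi t|x-z|^3)$ and mass $t/r$. Its potential is at most $|x-\cdot\,|^{-1}$, with equality inside the sphere. Add to it the uniform measure of mass $1-t/r$ on the same sphere. The result is a probability measure $\omega_t$ with surface density at most $Cr^{-2}$. Since $\nu$ is supported inside the sphere and has mass at least $N$,
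\begin{align*}
U(x)-\int U\,d\omega_t&\ge\Big(1-\frac tr\Big)\Big(\frac Nt-\sum_l\frac1{\max\{t,|x_l|\}}\Big)\\
&\ge\frac1r+\frac12\sum_l\Big(\frac1t-\frac1{|x_l|}\Big)_+ .
\end{align*}
Put $t=r(1+s)/4$ and $\omega=\int_0^1\omega_t\,5s^4\,ds$. Write $s(z)=4|z|/r-1$ and $s_l=s(x_l)$. Then $\omega$ has a density bounded by $Cr^{-3}s(z)^4$ and supported in $\{0\le s(z)\le1\}$. Moreover,
\begin{equation}\label{eq:gain}
U(x)-\int U\,d\omega\ge\frac1r+\frac cr\sum_{l:\,0<s_l\le2}s_l^6 .
\end{equation}

Integrate Lemma \ref{lem:insert} against $\omega$, with $\ell=\ell(z)=rs(z)^2/8$. If $|z'-z|<\ell(z)$ then $s(z)/2\le s(z')\le3s(z)/2$. Hence the term with $\nu$ vanishes. For the same reason, the $l$-th term of the sum vanishes unless $0<s_l\le2$, and then contributes at most $Cr^{-3}s_l^4\cdot rs_l^2$. Finally $\int\ell^{-2}d\omega\le Cr^{-2}$. Thus
\[
E_N\le H_{N-1}+\int U\,d\omega+\frac C{r^2}\Big(1+\sum_{l:\,0<s_l\le2}s_l^6\Big).
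\]
The constants here and in \eqref{eq:gain} are absolute, and the lemma follows when $r$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vol}]
We have $H_N=-\Delta_1+H_{N-1}+U(x_1)$. By \eqref{eq:ims} and Lemma \ref{lem:outer}, every real bounded Lipschitz function $f$ on $\R^3$ which vanishes on $B(0,r_0)$ satisfies
\[
\int\frac{f^2\rho}{2|x|}\,dx\le\int|\nabla f|^2\rho\,dx .
\]
Take $f=\min\{\tau,b\}^p$, where $\tau=(|x|/r_0-1)_+$, $p\ge2$ and $b>0$. Since $r_0\ge1$, we get
\[
\int_{\tau<b}\frac{\tau^{2p}}{1+\tau}\,\rho\,dx\le2p^2\int_{\tau<b}\tau^{2p-2}\rho\,dx .
\]
The part of the right-hand side with $\tau\ge8p^2$ is at most half of the left-hand side. The rest is at most $CN$. Letting $b\to\infty$, we find that $\int\jb{x/R}^p\rho\,dx\le CN$ for every $p$. For large $p$, H\"older's inequality now gives
\[
\cV_\theta\le\Big(\sum_ym_y\jb{y/R}^p\Big)^\theta\Big(\sum_y\jb{y/R}^{-p\theta/(1-\theta)}\Big)^{1-\theta}\le CN^\theta R^{3(1-\theta)} .
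\]
Lastly, $N\le\nu(\R^3)\le CR^3$ by \eqref{eq:Z}.
\end{proof}

\section{Proof of Theorem \ref{thm:ci}}\label{sec:ci}

The second statement follows from the first and Proposition \ref{prop:vol}. For the first we may assume $\cV_{1/2}<\infty$.

Projecting $\psi$ onto $\bigwedge^N\mathcal X$ can lose almost all of its norm when $N$ is large. Discarding the electrons outside $\mathcal X$, as in the localization of \cite{Le2}, would leave a macroscopic charge. We therefore put each discarded electron back near the place where it was found.

In this section $K=1$. For a one-particle operator $B$ we write $\Sigma(B)=\sum_jB_j$, and $B$ without an index acts on $x_1$.

\subsection{A local basis}
By \cite{CM} there is a real $b\in C_c^\infty((-\frac12,\frac32))$ such that the functions $\sqrt2\,b(t-y)\sin(\pi(k+\frac12)(t-y))$, with $y\in\Z$ and $k\ge0$ an integer, form an orthonormal basis of $L^2(\R)$. Taking products we obtain an orthonormal basis $e_{y,k}$ of $L^2(\R^3)$. The function $e_{y,k}$ is supported in $B(y,3)$, and we say that it belongs to the cell $y$. We use this basis for each spin state.

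Let $\La>0$ and set
\[
\La_y=\La\,\bar m_y^{1/6},\qquad\varepsilon_y=\bar m_y(1+\La_y)^{-3}.
\]
Let $P$ be the projection onto the basis vectors with $\jb{k}\le\La_y$. Let $S_y$ be the projection onto the remaining vectors of the cell $y$, and $S=\sum_yS_y=1-P$. Then
\begin{equation}\label{eq:rank}
\operatorname{rank}P\le C_3\La^3\cV_{1/2},\qquad\sum_y\varepsilon_y\le C\La^{-3}\cV_{1/2}.
\end{equation}

Fix $\zeta\in C_c^\infty(\R^3)$ equal to one on $B(0,10)$. For a function $\phi$ of $x_1$ with values in a Hilbert space, put $[\phi]_y=\sup_\xi\jb{\xi}^4\norm{\widehat{\zeta_y\phi}(\xi)}$. Proposition \ref{prop:fourier} gives
\begin{equation}\label{eq:input}
N[Y_y^p\psi]_y^2\le C\bar m_y,\qquad p\ge0 .
\end{equation}
We write $\sigma_x=\sigma(\,\cdot-x)$ and split the Coulomb kernel as $\tilde u+\tilde v$, where $\tilde v=\sigma*v$. Then $\tilde u\ge0$ vanishes outside $B(0,4)$, and its Fourier transform is bounded by $C\jb{\xi}^{-2}$.

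\begin{lem}\label{lem:trunc}
Let $\phi\in H^2$ satisfy $\sum_y[\phi]_y^2<\infty$.
\begin{enumerate}
\item For all $x\in\R^3$,
\[
\norm{S_y\phi}^2+\norm{S_y\sigma_x\phi}^2+\norm{S_y\sigma_xP\phi}^2\le C(1+\La_y)^{-5}[\phi]_y^2 .
\]
\item Let $G=-\Delta$ and $\theta_y=1$. Alternatively, let $G=\tilde u(\,\cdot-z)$ and $\theta_y=\one_{\{|z-y|\le7\}}$, where $z$ is either a fixed point or the variable $x_2$. Then
\[
|\jb{\phi,(PGP-G)\phi}|\le C\sum_y(1+\La_y)^{-3}[\theta_y\phi]_y^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Each $e_{y,k}$ is a fixed bump centred near $y$, multiplied by a combination of eight exponentials whose frequencies have size comparable to $\jb{k}$. Convolution with a rapidly decaying function preserves the bounds $\jb{\xi}^{-4}$ and $\jb{\xi}^{-2}$, and $\jb{\cdot}^{-2}*\jb{\cdot}^{-4}\le C\jb{\cdot}^{-2}$. So the coefficients of $\phi$ and of $\sigma_x\phi$ in the cells $y'$ with $|y'-y|\le6$ are at most $C[\phi]_y\jb{k}^{-4}$. Those of $G\phi$ in the cell $y$ are at most $C[\theta_y\phi]_y\jb{k}^{-2}$.

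Summing over $\jb{k}>\La_y$ proves the first two bounds in (1). The third follows from
\[
S_y\sigma_xP=S_y\sigma_x-\sum_{|y'-y|\le6}S_y\sigma_xS_{y'} .
\]

For (2), write $PGP-G=-SG-GS+SGS$. The first two terms are estimated by multiplying the coefficient bounds and summing $\jb{k}^{-6}$ over $\jb{k}>\La_y$. By bounded overlap and Hardy's inequality, the last term is at most $C\sum_y\norm{S_y\theta_y\phi}_{H^1}^2$. The sines, and also their derivatives, are orthogonal on unit intervals. Hence $\norm{\sum_kc_ke_{y,k}}_{H^1}^2\le C\sum_k\jb{k}^2\norm{c_k}^2$, which leads to the same sum.
\end{proof}

\subsection{The trial states}
Expand $\psi=\sum_I\phi_I\wedge e_I$. Here $I$ runs over the sets of at most $N$ basis vectors in $\Ran S$, $e_I$ is their Slater determinant, and $\phi_I\in\bigwedge^{N-|I|}\Ran P$. Order the basis of each $\Ran S_y$ by increasing $|k|$. If $I$ contains $j_y$ vectors of the cell $y$, replace them by the first $j_y$ vectors of $\Ran S_y$. Doing this for all $y$ gives a set $I'$, and we put $\psi_I=\phi_I\wedge e_{I'}$. Each $\psi_I$ is built from at most $N+\operatorname{rank}P$ orbitals, and $\sum_I\norm{\psi_I}^2=1$. We shall prove that
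\begin{equation}\label{eq:goal}
\sum_I\jb{\psi_I,H_N\psi_I}\le E_N+C\sum_y\varepsilon_y .
\end{equation}
Some $\psi_I$ then has Rayleigh quotient at most the right-hand side. The theorem follows from \eqref{eq:rank} on taking $\La^3=M/(2C_3\cV_{1/2})$.

The operators $\sj_y=\Sigma(S_y)$ commute with each other, and with $\Sigma(PBP)$ for every $B$. Let $\tau_y$ and $\varrho_y(x)$ be the total kinetic energy and the total density of the first $\sj_y$ vectors of $\Ran S_y$. They are functions of $\sj_y$, and
\[
\tau_y\le C\sj_y\big((1+\La_y)^2+\sj_y\big),\qquad0\le\varrho_y\le C\sj_y\one_{B(y,3)},\qquad\int\varrho_y\,dx=\sj_y .
\]
Put $\varrho=\sum_y\varrho_y$. The exchange terms involving $e_{I'}$ are non-positive. Dropping them, we see that the left-hand side of \eqref{eq:goal} is at most $\jb{\psi,H'\psi}$, where
\begin{align*}
H'={}&\Sigma\big(P(-\Delta-V_\nu)P\big)+\sum_{i<j}P_iP_j\frac1{|x_i-x_j|}P_iP_j+\sum_y\tau_y\\
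&-\int\varrho V_\nu\,dx+\Sigma\big(P(\varrho*|\cdot|^{-1})P\big)+\frac12\iint\frac{\varrho(x)\varrho(x')}{|x-x'|}\,dx\,dx' .
\end{align*}
We split every Coulomb kernel in $H'$ and $H_N$ into $\tilde u+\tilde v$, and compare the two operators in the state $\psi$.

\subsection{Kinetic and short-range terms}
By Lemma \ref{lem:trunc}(2) and \eqref{eq:input}, inserting $P$ changes the kinetic energy by at most $C\sum_y\varepsilon_y$. The same holds for the short-range interaction with $\nu$, after integrating in $z$ and using \eqref{eq:Z}. For the pair interaction write
\[
P_1P_2\tilde uP_1P_2-\tilde u=(P_2\tilde uP_2-\tilde u)+P_2(P_1\tilde uP_1-\tilde u)P_2 .
\]
By symmetry, we need Lemma \ref{lem:trunc}(2) with $z=x_2$, for $\phi=\psi$ and for $\phi=P_2\psi$. Since $\theta_yP_2=\theta_yP_2\one_{B(y,13)}(x_2)$, in both cases
\[
N(N-1)[\theta_y\phi]_y^2\le CN[Y_y^{1/2}\psi]_y^2\le C\bar m_y .
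\]
So this term also changes by at most $C\sum_y\varepsilon_y$.

Let $\Pi_y$ be the projection onto the cells $y'$ with $|y'-y|\le10$. Then $P\one_{B(y,7)}P\le\Pi_y\le\one_{B(y,13)}$. The terms $\tau_y$ and the short-range terms containing $\varrho$ are together at most
\[
C\sum_y\sj_y\big((1+\La_y)^2+\Sigma(\Pi_y)\big).
\]
By Lemma \ref{lem:trunc}(1),
\begin{equation}\label{eq:jj}
\jb{\psi,\sj_y\psi}+\jb{\psi,\sj_y\Sigma(\Pi_y)\psi}\le CN\norm{S_yY_y^{1/2}\psi}^2\le C\bar m_y(1+\La_y)^{-5}.
\end{equation}
Hence these terms too contribute at most $C\sum_y\varepsilon_y$.

\subsection{Long-range terms}
For functions $f,g$ of $x\in\R^3$ with values in a Hilbert space, put
\[
D(f,g)=\iint\frac{\jb{f(x),g(x')}}{|x-x'|}\,dx\,dx',\qquad D(f)=D(f,f).
\]
Introduce the smeared charge densities
\[
\sq(x)=\Sigma(\sigma_x)-(\sigma*\nu)(x),\qquad\sq'(x)=\Sigma(P\sigma_xP)+(\sigma*\varrho)(x)-(\sigma*\nu)(x).
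\]
Expanding the squares shows that the long-range part of $\jb{\psi,(H'-H_N)\psi}$ equals
\begin{equation}\label{eq:long}
\frac12D(\sq'\psi)-\frac12D(\sq\psi)+\frac N2\big(\tilde v(0)-D(P\sigma_xP\psi)\big).
\end{equation}
The last term accounts for the self-interactions. Since $D(\sigma_xP\psi)=\tilde v(0)\norm{P\psi}^2$, it equals
\[
\frac N2\sum_y\Big(\tilde v(0)\norm{S_y\psi}^2+D(S_y\sigma_xP\psi)\Big).
\]
As $S_y\sigma_x=0$ for $|x-y|>5$, this is at most $C\sum_y\varepsilon_y$ by Lemma \ref{lem:trunc}(1).

Next, $\sq'-\sq=\sum_y\delta_y$, where
\[
\delta_y(x)=(\sigma*\varrho_y)(x)-\Sigma\big(S_y\sigma_x+P\sigma_xS_y\big).
\]
Each $\delta_y$ vanishes for $|x-y|>5$, and $\int\delta_y(x)\,dx=\sj_y-\Sigma(S_y)=0$. It remains to bound $D(\sum_y\delta_y\psi)$ and $\sum_y|D(\sq\psi,\delta_y\psi)|$.

Let $B$ be $S_y\sigma_x$ or $P\sigma_xS_y$. The functions in its range are supported in $B(y,13)$. So, pointwise in $\R^{3N}$,
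\[
|\Sigma(B)\psi|^2\le\sn(B(y,13))\sum_j|B_j\psi|^2 .
\]
Therefore $\norm{\Sigma(B)\psi}^2\le CN\norm{BY_y^{1/2}\psi}^2\le C\varepsilon_y$. Also $\norm{\sj_y\psi}^2\le C\varepsilon_y$ by \eqref{eq:jj}. Thus $\norm{\delta_y(x)\psi}^2\le C\varepsilon_y$. We now use
\[
D(f)=4\pi\sup_g\frac{|\int\jb{g,f}\,dx|^2}{\norm{\nabla g}^2}.
\]
Since $\delta_y$ has integral zero, Poincar\'e's inequality on the balls $B(y,5)$ gives
\[
D\Big(\sum_y\delta_y\psi\Big)\le C\sum_y\int\norm{\delta_y(x)\psi}^2dx\le C\sum_y\varepsilon_y .
\]

Finally, the potential of $\sq$ at $x$ is $v(x-x_1)+\Phi(x)$, with $\Phi$ formed from $x_2,\dots,x_N$. Using $\int\delta_y\,dx=0$ once more,
\begin{gather*}
D(\sq\psi,\delta_y\psi)=\int_{B(y,5)}\jb{\phi_x,\delta_y(x)\psi}\,dx,\\
\phi_x=\big(v(x-x_1)-v(y-x_1)+\Phi(x)-\Phi(y)\big)\psi\in\cH_N .
\end{gather*}
By \eqref{eq:Yloc} and \eqref{eq:input} we have $N[\phi_x]_y^2\le C\bar m_y$. The function $\sigma*\varrho_y$ of $\sj_y$ is bounded by $C\sj_y$. Hence
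\begin{align*}
|\jb{\phi_x,\delta_y(x)\psi}|\le CN\big(&\norm{S_y\phi_x}\norm{S_y\psi}+\norm{S_y\phi_x}\norm{S_y\sigma_x\psi}\\
&+\norm{S_y\sigma_xP\phi_x}\norm{S_y\psi}\big),
\end{align*}
which is at most $C\varepsilon_y$ by Lemma \ref{lem:trunc}(1). So \eqref{eq:long} is at most $C\sum_y\varepsilon_y$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:ci}. \qed

\appendix
\section{Proof of Lemma \ref{lem:tree}}\label{app}

We use repeatedly that $\jb{\xi^T_f}\le C\jb{\bk}$. To bound the first term, take exponents which minimize $w^T_{t+1/2}(\bk)$ and lower them by a total of $1/2$. This shows that $\jb{\bk}^{-1}w^T_t\le Cw^T_{t+1/2}$.

For the second term we may replace $w_t$ by $w^T_t$, with $T$ fixed. Let $\mathcal P$ be the path in $T$ which joins the ends of $e$. Then $\iota_e=\sum_{f\in\mathcal P}\epsilon_f\iota_f$ for certain signs $\epsilon_f$. Put $\eta_f=\epsilon_f\xi^T_f(\bk)$ for $f\in\mathcal P$. The coordinates of $\bk-\iota_e\xi$ with respect to $T$ are $\epsilon_f(\eta_f-\xi)$ for $f\in\mathcal P$, and $\xi^T_f(\bk)$ for $f\notin\mathcal P$.

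Fix $f_0\in\mathcal P$. It suffices to integrate over those $\xi$ for which $|\eta_f-\xi|$ is smallest at $f=f_0$. Let $T'$ be the spanning tree obtained from $T$ by replacing $f_0$ with $e$. The coordinates $\xi'_f$ of $\bk$ with respect to $T'$ are
\[
\xi'_e=\eta_{f_0},\qquad\xi'_f=\epsilon_f(\eta_f-\eta_{f_0})\quad(f\in\mathcal P\setminus\{f_0\}),\qquad\xi'_f=\xi^T_f(\bk)\quad(f\in T\setminus\mathcal P).
\]
On the region of integration, $|\xi'_f|\le2|\eta_f-\xi|$ for $f\in\mathcal P\setminus\{f_0\}$.

Take exponents which minimize $w^{T'}_{t+1/2}(\bk)$ and lower them by a total of $2$, beginning with the exponent of $e$. The new exponents $s_f$, $f\in T'$, have sum $t-3/2$ and satisfy $s_e\le2$. They also satisfy
\begin{equation}\label{eq:lower}
\jb{\bk}^{-2}\prod_{f\in T'}\jb{\xi'_f}^{-s_f}\le Cw_{t+1/2}(\bk).
\end{equation}
On $T$, give $f_0$ the exponent $s_e+3/2$ and every other edge $f$ the exponent $s_f$. This choice is admissible in the definition of $w^T_t$, so on the region of integration
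\[
w^T_t(\bk-\iota_e\xi)\le C\jb{\xi-\xi'_e}^{-s_e-3/2}\prod_{f\in T'\setminus\{e\}}\jb{\xi'_f}^{-s_f}.
\]
Finally, uniformly in $0\le s\le2$,
\[
\int_{\R^3}\jb{\xi}^{-2}\jb{\xi-\eta}^{-s-3/2}\,d\xi\le C\jb{\eta}^{-s}.
\]
Indeed, $\jb{\eta}^s\le C(\jb{\xi}^s+\jb{\xi-\eta}^s)$, and each of the two resulting integrands has non-negative exponents with sum $7/2$, so H\"older's inequality applies. Combining the last two displays with \eqref{eq:lower} proves the lemma. \qed

\end{document}
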